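\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\dl{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\ph{\varphi}
\def\om{\omega}
\def\Om{\Omega}
\def\cd{\partial}
\def\R{\mathbb R}
\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\newcommand{\Wo}[1]{\overset{\circ}{W}{}^1_{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Planar elliptic equations with a singular drift\\ whose divergence is a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $-\div(A\nabla u)+b\cdot\nabla u=-\div f$ in a bounded planar domain, where $b$ is an arbitrarily large drift in weak $L_2$ and $f\in L_q$, $q>2$. For every such drift and every $p>2$, a solution in $W^1_p$ is determined by its values on a finite set, whose size we bound sharply. If $\div b$ is a signed measure with finite positive part and $p$ is close to $2$, then a solution exists for any choice of these values. The finiteness assumption cannot be dropped. For the Laplacian we find the asymptotically exact range of $p$.
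\end{abstract}

\section{Introduction and Main Results}

Let $\Om\subset\R^2$ be a bounded domain. This paper concerns the problem
\begin{equation}\label{Problem}
Lu:=-\div(A\nabla u)+b\cdot\nabla u=-\div f\quad\mbox{in }\Om,\qquad u|_{\cd\Om}=0.
\end{equation}
The standing assumptions on the coefficients are
\begin{equation}\label{Coeff}
\begin{gathered}
b\in L_{2,w}(\Om),\qquad A=A_0+\psi J,\\
A_0\in L_\infty(\Om),\qquad A_0\xi\cdot\xi\ge|\xi|^2\ \ (\xi\in\R^2),\qquad \psi\in BMO(\R^2).
\end{gathered}
\end{equation}
Here $J$ is the counterclockwise rotation by $\pi/2$, and
$$
\|b\|_{L_{2,w}(\Om)}:=\sup_{\la>0}\la\,|\{x\in\Om:|b(x)|>\la\}|^{1/2}.
$$
The term $\psi J$ amounts to an extra divergence-free drift in $BMO^{-1}$, as in \cite{SSSZ}. The case of main interest is $A=I$.

Motivated by the axially symmetric Navier--Stokes equations, Chernobai and Shilkin \cite{CS1} studied \eqref{Problem} for $A=I$ and $\div b=-2\pi\al\dl_0$ in a simply connected $C^1$ domain. They proved that for $f\in L_q(\Om)$, $q>2$, there is a unique solution in $W^1_p(\Om)$ with some $p>2$, provided that the condition $u(0)=0$ is added when $\al<0$.

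The coercive case $\al\ge0$ was extended by Kwon \cite{Kw1} to all drifts with $\div b\le0$, bounded measurable $A$ and Lipschitz domains. For higher dimensions see also \cite{KT}, \cite{CS2}, and \cite{KPT}, where locally small perturbations are allowed. Planar drifts in $L_2$, with no condition on the divergence, are treated in \cite{Kw2}, \cite{Lee}. Much less is known for large drifts with positive divergence. The paper \cite{CS3} handles a source distributed uniformly along a line in $\R^3$ and leaves the general case $\div b\ge0$ open. In the plane we know of no analogue of the result for $\al<0$ beyond a single point source. Our purpose is to treat general planar drifts.

\begin{definition}
Let $p>2$, let $G\subset\Om$ be open and $f\in L_2(G)$. A function $u\in W^1_{p,loc}(G)$ is a $p$-weak solution of $Lu=-\div f$ in $G$ if
\begin{equation}\label{Identity}
\int_G\big(A\nabla u\cdot\nabla\eta+\eta\,b\cdot\nabla u\big)\,dx=\int_G f\cdot\nabla\eta\,dx,\qquad\forall\,\eta\in C_0^\infty(G).
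\end{equation}
It is a $p$-weak solution to the problem \eqref{Problem} if $G=\Om$ and $u\in\Wo p(\Om)$.
\end{definition}

Such solutions are locally H\"older continuous with the exponent
$$
\ga_p:=1-\frac2p .
$$
Locally $A\nabla u\in L_2$ and $b\cdot\nabla u\in L_r$ for some $r>1$. Hence \eqref{Identity} extends to compactly supported $\eta\in W^1_2(G)$, and for solutions to \eqref{Problem} it extends to all $\eta\in\Wo2(\Om)$.

The radial example of \cite{CS1} shows where extra conditions are needed. If $A=I$ and $b=\be x/|x|^2$ in the unit disc, then $1-|x|^\be$ is a $p$-weak solution of the homogeneous problem whenever $\be>\ga_p$. It has a strict maximum at the origin.

\begin{definition}
A point $z\in\Om$ is a $p$-peak if some $p$-weak solution of $Lh=0$ in a neighbourhood of $z$ has a strict local maximum at $z$. The set of all $p$-peaks is denoted by $\Sigma_p$.
\end{definition}

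The first result gives uniqueness with no assumption on $\div b$ or on $\cd\Om$.

\begin{theorem}\label{T1}
Assume \eqref{Coeff} and let $2<p<\infty$. Then
\begin{equation}\label{Count}
\#\Sigma_p\ \le\ \frac{\|b\|^2_{L_{2,w}(\Om)}}{\pi\ga_p^2}.
\end{equation}
Every $p$-weak solution to \eqref{Problem} with $f=0$ satisfies $\max_{\bar\Om}|u|=\max_{\Sigma_p}|u|$, the maximum over the empty set being zero.
\end{theorem}

For existence we assume that
\begin{equation}\label{Div}
b=b_0+b_1,\qquad b_0\in L_2(\Om),\qquad\div b_1=\mu\ \mbox{ in }\mathcal D'(\Om),\qquad\mu^+(\Om)<\infty,
\end{equation}
where $\mu=\mu^+-\mu^-$ is a locally finite signed measure in $\Om$, and that
\begin{equation}\label{Domain}
\inf\{\diam Z:\ Z\mbox{ is a connected component of }\R^2\setminus\Om\}>0.
\end{equation}
All bounded simply connected domains and all bounded Lipschitz domains satisfy \eqref{Domain}. Put
$$
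\begin{gathered}
K:=\|A_0\|_{L_\infty(\Om)}+\|\psi\|_{BMO}+\|b_1\|_{L_{2,w}(\Om)}\ge1,\qquad
\Lambda:=\tfrac1\pi\|b_1\|^2_{L_{2,w}(\Om)},\\
S_q:=\{z\in\Om:\ \mu(\{z\})\ge2\pi\ga_q\},\qquad a_q:=\min_{z\in S_q}\mu(\{z\}).
\end{gathered}
$$
The set $S_q$ is finite. If it is empty we set $a_q=\infty$.

\begin{theorem}\label{T2}
There is an absolute constant $c_0\in(0,\frac1{2\pi}]$ with the following property. Assume \eqref{Coeff}, \eqref{Div}, \eqref{Domain}. Let $2<p\le q<\infty$ and $\ga_p\le c_0/K$, and let one of the following conditions hold:
$$
{\rm(a)}\quad\ga_p\le\frac{c_0\,a_q}{K^2};\qquad\qquad
{\rm(b)}\quad A=I,\quad p<q,\quad\ga_p<\frac{a_q}{2\pi(1+\Lambda)}.
$$
Then $S_q\subset\Sigma_p\subset S_p$. For any $f\in L_q(\Om)$ and any $u_0:\Sigma_p\to\R$ the problem \eqref{Problem} has a unique $p$-weak solution with $u=u_0$ on $\Sigma_p$, and
\begin{equation}\label{Main}
\|u\|_{W^1_p(\Om)}\le C\big(\|f\|_{L_q(\Om)}+\max_{\Sigma_p}|u_0|\big)
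\end{equation}
with $C$ independent of $f$ and $u_0$. If $\Sigma_p=S_q$ and $u_0=0$, then $C$ depends only on $p$, $q$, $\Om$, $K$, $\mu$ and $b_0$.
\end{theorem}

Since $a_q\ge2\pi\ga_q$, the theorem applies whenever $\ga_p\le c_0\ga_q/K^2$. So $p$ can be chosen in terms of $q$ and $K$ alone, even if the positive atoms of $\mu$ are dense. If there are only finitely many positive atoms, we may take $p=q$ close to $2$, and then $\Sigma_p$ is exactly the set of these atoms. For $\mu=-2\pi\al\dl_0$ this gives Theorems 1.1 and 1.2 of \cite{CS1}.

The last result shows that the restrictions in these theorems are needed.

\begin{theorem}\label{T3}
Let $\Om$ be the unit disc and $A=I$.
\begin{itemize}
\item[\rm1)] For any $p>2$, $N\in\mathbb N$ and $\be>\ga_p$ there is $b$ with $\|b\|_{L_{2,w}(\Om)}^2=N\pi\be^2$ and $\#\Sigma_p\ge N$.
\item[\rm2)] There are a locally bounded $b\in L_{2,w}(\Om)$ with $\div b\ge0$ and $f\in L_\infty(\Om)$ such that \eqref{Problem} has no $p$-weak solution for any $p>2$.
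\item[\rm3)] For any $q>2$, $\be>\ga_q$ and $k>0$ there are $f\in L_q(\Om)$ and $b$ with
$$\div b=2\pi\be\dl_0,\qquad\|b\|_{L_{2,w}(\Om)}\le\sqrt\pi\,(k+3\be),$$
such that \eqref{Problem} has no $p$-weak solution if $\ga_p>\be/(1+k^2)$.
\item[\rm4)] For $b=-kx/|x|^2$, $k>1$, there is a smooth $f$ such that \eqref{Problem} has no $p$-weak solution if $\ga_p\ge1/k$.
\end{itemize}
\end{theorem}

Thus the constant in \eqref{Count} is the best possible, the condition $\mu^+(\Om)<\infty$ cannot be omitted, and the bounds $c_0/K$ and $c_0a_q/K^2$ have the right order. The constant in (b) is asymptotically exact in the following sense. Consider the unit disc with $A=I$ and $b_0=0$. Let $\ga^*(q,\Lambda)$ be the supremum of those $\ga_p$ for which a $p$-weak solution exists for all $f\in L_q(\Om)$ and all drifts \eqref{Div} with $\|b\|^2_{L_{2,w}(\Om)}\le\pi\Lambda$. If $\sqrt\Lambda>3\ga_q$, then Theorems \ref{T2} and \ref{T3} give
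$$
\min\Big\{\frac{\ga_q}{1+\Lambda},\ \frac{c_0}{1+\sqrt{\pi\Lambda}}\Big\}\ \le\ \ga^*(q,\Lambda)\ \le\ \frac{\ga_q}{1+(\sqrt\Lambda-3\ga_q)^2}.
$$
Hence $\ga^*(q,\Lambda)\sim\ga_q/(1+\Lambda)$, both as $q\to2$ and as $\Lambda\to\infty$. The drifts giving the upper bound belong to the class of \cite{CS1}. We do not determine $\ga^*(q,\Lambda)$ for fixed $q$ and $\Lambda$.

Several ingredients of the proofs are known. Theorem \ref{T1} uses Talenti's level set method \cite{Ta}, which we combine with a truncation of the drift. As in \cite{CS1} and \cite{Kw1}, higher integrability comes from Gehring's lemma \cite{Ge}, and as in \cite{Kw1} we solve mollified problems in interior subdomains. Testing the flux of a source against a cut-off function is an idea used in \cite[Lemma 3.4]{CS1} and going back to \cite{CSTY}. Here we cut out small discs around the large atoms of $\mu$, where this flux gives a reverse H\"older inequality directly. The rest of $\mu^+$ is controlled by a maximum estimate with the sharp threshold $2\pi\ga_q$.

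Section \ref{S2} contains the uniform estimates for the approximate problems. They rely on the maximum estimate, which is proved in Section \ref{S3} together with the main lemma for Theorem \ref{T1}. Section \ref{S4} contains the proofs of the three theorems. Two auxiliary inequalities are proved in the Appendix.

\medskip
Our notation is as follows. $B_R(x)$ is an open disc, $B_R=B_R(0)$, $(g)_E$ is the average of $g$ over $E$, $\chi_E$ is the indicator of $E$, and $\mathcal M$ is the centered Hardy--Littlewood maximal operator. The space $\Wo p(\Om)$ is the closure of $C_0^\infty(\Om)$ in $W^1_p(\Om)$, and $\|\cdot\|_r$ is the $L_r$-norm. The mean of a $2\pi$-periodic function of $\ph$ is $\av\cdot$. The letter $c$ always denotes absolute constants. Integrating the distribution function we obtain, for $E\subset\Om$, $0<\la_0<\la$ and $1\le r<2$,
\begin{equation}\label{Weak}
\begin{gathered}
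\int_E\min\{|b|,\la\}^2dx\le\la_0^2|E|+2\|b\|^2_{L_{2,w}(\Om)}\ln\frac\la{\la_0},\\
\int_{\{|b|>\la\}}|b|^rdx\le\frac2{2-r}\,\|b\|^2_{L_{2,w}(\Om)}\,\la^{r-2}.
\end{gathered}
\end{equation}

\section{Higher Integrability Results}\label{S2}

Given a finite measure $\nu\ge0$ and $b_0\in L_2$, define the monotone set function
\begin{equation}\label{omega}
\om(E):=\nu(E)+\|b_0\|_{L_2(E)}\big(\nu(E)^{1/2}+\|b_0\|_{L_2(E)}+1\big).
\end{equation}
Note that $\om(B_r(x))\to\nu(\{x\})$ as $r\to0$. The following maximum estimate is proved in Section \ref{S3}.

\begin{proposition}\label{Max}
Let $s>2$, $0<a<2\pi\ga_s$, $d>0$, and let $G\subset\Om$ be open. Assume \eqref{Coeff}, $b=b_0+b_1$, $b_0\in L_2(G)$, $\div b_1\le\nu$ in $\mathcal D'(G)$, and
$$\om(G\cap B_d(x))\le a\qquad\mbox{for all }x\in\R^2.$$
If $f\in L_s(G)$ and $u\in C(\bar G)$ is an $s$-weak solution of $Lu=-\div f$ in $G$, then
$$
\max_{\bar G}u\le\max_{\cd G}u+C\,|G|^{\ga_s/2}\|f\|_{L_s(G)},
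$$
where $C$ depends only on $s$, $a$ and upper bounds for $\om(G)$ and $|G|/d^2$.
\end{proposition}

In the rest of this section we assume \eqref{Coeff}, \eqref{Div}, \eqref{Domain} and $f\in L_q(\Om)$, $q>2$. Write $S=S_q$, and let $\nu$ be the restriction of $\mu^+$ to $\Om\setminus S$. Extend $\nu$, $b_0$, $b_1$, $f$ by zero and $A_0$ by $I$ to the whole plane.

The largest atom of $\nu$, if there is one, is less than $2\pi\ga_q$. So we can fix $s\in(2,q)$ and $a<2\pi\ga_s$ such that $\nu(\{x\})<a$ for all $x$. By compactness we can then fix $d>0$ so small that:
\begin{itemize}
\item $\om(B_{2d}(x))\le a$ for all $x\in\R^2$;
\item all components of $\R^2\setminus\Om$ have diameter at least $d$;
\item the discs $B_{2d}(z)$, $z\in S$, are disjoint, lie in $\Om$, and satisfy
\begin{equation}\label{d}
\om(B_{2d}(z))\le a_q/8,\qquad\mu^-(B_{2d}(z))\le a_q/8.
\end{equation}
\end{itemize}
For small $\ep\in(0,d/2)$ put
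$$
D_\ep:=\{x\in\Om:\ \dist(x,S\cup\cd\Om)>\ep\}.
$$
Each component of $\R^2\setminus D_\ep$ either has diameter at least $d$ or is one of the discs $\bar B_\ep(z)$, $z\in S$.

Let $A^\ep$, $\psi^\ep$, $b^\ep$, $b_i^\ep$, $\nu^\ep$ be the convolutions with a nonnegative radial mollifier supported in $B_\ep$. Define $\om_\ep$ by \eqref{omega} with $\nu^\ep$ and $b_0^\ep$. Then
$$
\div b_1^\ep\le\nu^\ep\ \mbox{ in }D_\ep,\qquad\om_\ep(E)\le\om(E+B_\ep).
$$
By the John--Nirenberg and Minkowski inequalities, for every disc $B$ of radius $R$,
\begin{equation}\label{K}
\big(|A^\ep-(\psi^\ep)_BJ|^6\big)_B^{1/6}+R\,\big(|b_1^\ep|^{3/2}\big)_B^{2/3}\le cK.
\end{equation}

Let $u=u^\ep\in\Wo2(D_\ep)$ be the unique weak solution of
\begin{equation}\label{Approx}
-\div(A^\ep\nabla u)+b^\ep\cdot\nabla u=-\div f\quad\mbox{in }D_\ep,
\end{equation}
extended by zero. The coefficients are smooth and $D_\ep$ satisfies a uniform exterior disc condition. So $u$ exists and is continuous in $\R^2$ by \cite[Theorems 8.3 and 8.29]{GT}, where connectedness plays no role. By the interior $L_q$-theory, $u\in W^1_{q,loc}(D_\ep)$. Hence Proposition \ref{Max} applies to $\pm u$ in every open subset of $D_\ep$, with a constant independent of $\ep$. In this section $C$ may depend on $\Om$, $K$, $\mu$, $b_0$ and the exponents, but not on $\ep$ or $f$.

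\begin{lemma}\label{Energy}
$\|u\|_\infty+\|\nabla u\|_2\le C\|f\|_q$.
\end{lemma}

\begin{proof}
The first bound is Proposition \ref{Max} with $G=D_\ep$. Testing \eqref{Approx} with $u$ gives
$\|\nabla u\|_2^2\le\frac12\nu(\Om)\|u\|_\infty^2+(\|b_0\|_2\|u\|_\infty+\|f\|_2)\|\nabla u\|_2$, and the second bound follows.
\end{proof}

Now consider any disc $B=B_R(x_0)\subset\R^2$ with $R\le d$, and put
$$
m:=(u)_B,\qquad\mathcal E:=R\,\big(|\nabla u|^{3/2}\big)_B^{2/3},\qquad\mathcal F:=R\,\big(|f|^s\big)_B^{1/s}.
$$
The Sobolev--Poincar\'e inequality gives $(|u-m|^6)_B^{1/6}\le c\,\mathcal E$. On almost every circle centered at $x_0$, the maximum of $|u-m|$ is at most its mean plus the integral of $|\nabla u|$. Averaging over the radii, we find $r\in(R/2,R)$ with
\begin{equation}\label{Circle}
\max_{\cd B_r(x_0)}|u-m|\le c\,\mathcal E.
\end{equation}
Proposition \ref{Max} in $B_r(x_0)\cap D_\ep$ now gives
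\begin{equation}\label{Sup}
\sup_{B_{R/2}(x_0)}|u|\le|m|+c\,\mathcal E+C\mathcal F.
\end{equation}
We distinguish three kinds of discs:
\begin{itemize}
\item[(I)] $B\subset D_\ep$;
\item[(II)] every circle $\cd B_r(x_0)$ with $R/2<r<R$ meets $\R^2\setminus D_\ep$;
\item[(III)] $\bar B_\ep(z)\subset B_{R/4}(x_0)$ for some $z\in S$.
\end{itemize}

\begin{lemma}\label{Cacc}
Put $W:=c\,\mathcal E+C\mathcal F$ with sufficiently large $c$ and $C$. Then
\begin{align}
\int_{B_{R/4}(x_0)}|\nabla u|^2dx&\le cKW^2&&\mbox{in cases {\rm(I), (II)}},\label{C1}\\
\int_{B_{R/4}(x_0)}|\nabla u|^2dx+a_qm^2&\le cK(|m|+W)W&&\mbox{in case {\rm(III)}}.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
Let $v=u-m$ in case (I) and $v=u$ in cases (II), (III). Let $\ell=0$ in cases (I), (II) and $\ell=|m|$ in case (III). Then
$$
|v|\le\ell+W\quad\mbox{in }B_{R/2}(x_0).
$$
In case (I) this follows from \eqref{Circle} and Proposition \ref{Max} in $B_r(x_0)$. In case (II) the function $u$ vanishes at a point of $\cd B_r(x_0)$, so $|m|\le c\,\mathcal E$ and we use \eqref{Sup}. In case (III) it is \eqref{Sup} itself.

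Take $\zeta\in C_0^\infty(B_{R/2}(x_0))$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{R/4}(x_0)$ and $|\nabla\zeta|\le c/R$. Test \eqref{Approx} with $\zeta v\in\Wo2(D_\ep)$. A constant skew-symmetric matrix contributes nothing, so we may replace $A^\ep$ by $\tilde A=A^\ep-(\psi^\ep)_BJ$. Integrating by parts in the term with $b_1^\ep$, we get
\begin{multline*}
\int\zeta|\nabla u|^2dx\le\frac12\int v^2\,b_1^\ep\cdot\nabla\zeta\,dx+\frac12\int\zeta v^2d\nu^\ep\\
+\int\zeta\big(|v||b_0^\ep|+|f|\big)|\nabla u|\,dx+\int|v|\big(|\tilde A||\nabla u|+|f|\big)|\nabla\zeta|\,dx.
\end{multline*}
Apply Young's inequality to the third term on the right, and H\"older's inequality with \eqref{K} to the fourth. This gives
\begin{equation}\label{C3}
\frac12\int\zeta|\nabla u|^2dx\le\frac12\int v^2\,b_1^\ep\cdot\nabla\zeta\,dx+\om_\ep(B)(\ell+W)^2+cK(\ell+W)W.
\end{equation}
Since $\om_\ep(B)\le a<2\pi$ and $\int|b_1^\ep||\nabla\zeta|\,dx\le cK$, this proves \eqref{C1}.

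In case (III) we have $B+B_\ep\subset B_{2d}(z)$, and the mollification $\zeta^\ep$ equals $1$ at $z$. Hence by \eqref{d}
$$
-\int b_1^\ep\cdot\nabla\zeta\,dx=\int\zeta^\ep d\mu\ge\mu(\{z\})-\mu^-(B_{2d}(z))\ge\tfrac78a_q.
$$
Write $v^2=m^2+(u-m)(u+m)$ and note that $\int|u-m||b_1^\ep||\nabla\zeta|\,dx\le cK\mathcal E$. So the first term on the right of \eqref{C3} is at most $-\frac7{16}a_qm^2+cK(|m|+W)W$. By \eqref{d} the second term is at most $\frac14a_qm^2+4\pi W^2$. This proves \eqref{C2}.
\end{proof}

The next lemma is needed only under condition (b).

\begin{lemma}\label{Decay}
Assume $A=I$, $z\in S$, $0<\ga<\ga_q$ and $\ga<\frac{a_q}{2\pi(1+\Lambda)}$. Then
$$
\int_\Om|x-z|^{-2-2\ga}\,u^2\,dx\le C\|f\|_q^2.
$$
\end{lemma}

\begin{proof}
We may assume $z=0$ and $\|f\|_q=1$. Put $\be=a_q/(2\pi)$ and fix $\be'$ with $\ga(1+\Lambda)<\be'<\be$. Write $x=e^{-t}(\cos\ph,\sin\ph)$ and $w=x\cdot b_1^\ep$. We will choose a small $\dl$, a large $N$ and a large $t_0$, in this order and independently of $\ep$. In particular, the disc $B^0=\{|x|<4e^{-t_0}\}$ is to satisfy $B^0\subset B_d$ and $\mu^-(B^0)\le\dl$. Since $u=0$ in $B_\ep$, by Lemma \ref{Energy} it suffices to consider $\ep<e^{-t_0}$. The divergence theorem then gives
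\begin{equation}\label{Flux}
\av w\ge\be-\dl\qquad\mbox{for }t_0\le t\le\ln(1/\ep).
\end{equation}

{\it Step 1: the weight.} Divide $[t_0,\infty)$ into intervals $[T,T+N)$, and consider one with $e^{-T}>\ep$. Split $b_1$ into the part where $|b_1|\le Ne^{T+N}$ and the remainder. After mollification this gives a splitting $w=w_1+w_2$. By \eqref{Weak} with $E=B_{2e^{-T}}$ and $\la_0=e^T$,
$$
\int_T^{T+N}\av{w_1^2}\,dt\le2+\Lambda(N+\ln N),\qquad\int_T^{T+N}\av{|w_2|}\,dt\le\frac\Lambda N.
$$
Let $Y$ be the set of $t\in[T,T+N)$ with $\av{|w_2|}\le\dl$. For large $N$ its measure is at least $N-1$, and the Cauchy--Schwarz inequality gives
$$
\int_Y\frac{\be'\,dt}{1+\av{w_1^2}}\ge\frac{\be'(N-1)^2}{N+2+\Lambda(N+\ln N)}\ge\ga N.
$$
So there is a function $g(t)$ on $[T,T+N)$, vanishing outside $Y$, with
$$
0\le g\le\frac{\be'}{1+\av{w_1^2}},\qquad\int_T^{T+N}g\,dt=\ga N.
$$
On the remaining intervals $u=0$, and we put $g=\ga$. Define $\rho(t)=\exp\int_{t_0}^tg$ for $t\ge t_0$ and $\rho(t)=(t-t_0+1)_+$ for $t<t_0$. Then $C^{-1}\le|x|^\ga\rho\le C$ for $t\ge t_0$. Put
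$$
v=\rho u,\qquad X^2=\iint_{t>t_0}(v^2+v_t^2+v_\ph^2)\,dt\,d\ph<\infty.
$$
It suffices to show that $X\le C$.

{\it Step 2: coercivity.} We claim that for small $\dl$ and almost all $t>t_0$
\begin{equation}\label{Coerc}
\av{v_\ph^2+(gw-g^2)v^2}\ge\dl\,\av{v_\ph^2+gv^2}.
\end{equation}
This is clear if $g(t)=0$ or $t>\ln(1/\ep)$. Otherwise $\av{w_1}\ge\be-2\dl$ by \eqref{Flux}, and $\av{|w_2|v^2}\le\dl\max_\ph v^2\le c\dl\av{v^2+v_\ph^2}$. Put $\theta=1-\dl-c\be\dl$ and apply Proposition \ref{Hill} with $V=gw_1/\theta$. It follows that the left side of \eqref{Coerc} is at least
$$
\dl\av{v_\ph^2}+g\Big(\be-(c+2)\dl-\frac{g\,(1+\av{w_1^2})}\theta\Big)\av{v^2}.
$$
The bracket is at least $\be-(c+2)\dl-\be'/\theta$, which exceeds $\dl$ for small $\dl$. This proves \eqref{Coerc}. Since $g$ has the integral $\ga N$ over each interval, the Poincar\'e inequality in $t$ now gives
\begin{equation}\label{X}
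X^2\le C_1\iint_{t>t_0}\big(v_t^2+v_\ph^2+(gw-g^2)v^2\big)\,dt\,d\ph .
\end{equation}
Here and below $C_1$, $C_2$, $C_3$ are independent of $t_0$.

{\it Step 3: the estimate.} Testing \eqref{Approx} with $\rho^2u$ we obtain
\begin{multline*}
\iint\big(v_t^2+v_\ph^2+(\rho\rho'w-\rho'^2)u^2\big)\,dt\,d\ph\\
\le\frac12\int v^2d\nu^\ep+\int|v|\,|b_0^\ep|\,\rho|\nabla u|\,dx+\int f\cdot\nabla(\rho v)\,dx.
\end{multline*}
By Lemma \ref{Energy} and \eqref{K}, the region $t<t_0$ contributes at most $C$ in absolute value to each term. For $t>t_0$ the integrand on the left is the one in \eqref{X}. Since $\ga<\ga_q$, we have $\||x|^{-\ga}f\|_2\le C$, so the last term is at most $CX+C$.

Next, apply \eqref{Sup} in the discs $B_{|x|/2}(x)$. For $t>t_0+1$ the weight $\rho$ differs from its value at the center of such a disc by a factor of at most $e^\be$, and $\rho\mathcal F\le C|x|^{\ga_q-\ga}\le C$. Hence
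$$\sup|v|+\|\rho\nabla u\|_2\le C_2X+C.$$
Altogether, $X^2\le C_3\,\om(B^0)X^2+CX+C$. As $\nu(\{0\})=0$, we can fix $t_0$ with $C_3\,\om(B^0)\le\frac12$. Then $X\le C$.
\end{proof}

\begin{theorem}\label{HI}
If $c_0$ is a sufficiently small absolute constant, then under the assumptions of Theorem \ref{T2} we have $u^\ep\in\Wo p(\Om)$ and $\|u^\ep\|_{W^1_p(\Om)}\le C\|f\|_q$.
\end{theorem}

\begin{proof}
Assume $\|f\|_q=1$. Let $x_0\in\R^2$ and $r\le d/32$. If $B_{4r}(x_0)\subset D_\ep$, this disc is of kind (I). Otherwise it meets a component $Z$ of $\R^2\setminus D_\ep$. If $Z\not\subset B_{8r}(x_0)$, then $B_{8r}(x_0)$ is of kind (II). If $Z\subset B_{8r}(x_0)$, then $\diam Z<d$, so $Z=\bar B_\ep(z)$ with $z\in S$, and $B_{32r}(x_0)$ is of kind (III). In each case Lemma \ref{Cacc} bounds $(|\nabla u|^2)_{B_r(x_0)}$. For $r>d/32$ this average is at most $C$ by Lemma \ref{Energy}.

Assume (a). By Young's inequality, \eqref{C2} bounds the Dirichlet integral by $c(K+K^2/a_q)W^2$. Taking the supremum over $r$ we obtain
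\begin{equation}\label{RH}
\mathcal M(|\nabla u|^2)\le\Theta\,\mathcal M(|\nabla u|^{3/2})^{4/3}+h^2\quad\mbox{in }\R^2,
\end{equation}
where, for some $C_*$ independent of $\ep$,
$$
\Theta=c\,(K+K^2/a_q),\qquad h=C_*\max\{1,\ \mathcal M(|f|^s)^{1/s}\}.
$$

Assume (b) and $S\ne\emptyset$ (if $S=\emptyset$, then (a) holds). Choose $\ga>\ga_p$ satisfying the conditions of Lemma \ref{Decay}. For a disc of kind (III) that lemma gives
$$m^2/R^2\le CR^{2\ga-2}\le C\dist(x_0,S)^{2\ga-2}.$$
So \eqref{RH} holds with
$$
\Theta=cK,\qquad h=C_*\max\{1,\ \mathcal M(|f|^s)^{1/s},\ \dist(\cdot,S)^{\ga-1}\}.
$$

In both cases $\int_{\{h>C_*\}}h^pdx\le C$. Indeed, $\mathcal M$ is bounded in $L_{q/s}$, $p\le q$, and $(1-\ga)p<2$. Also $p\le3$, so $p-2=p\ga_p\le c\,c_0/\Theta$. For small $c_0$, Proposition \ref{Gehring} and Lemma \ref{Energy} give $\|u\|_{W^1_p(\R^2)}\le C$. Finally, $u$ has compact support in $\Om$.
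\end{proof}

\section{Maximum Principles for $p$--Weak Solutions}\label{S3}

We use three classical inequalities. Let $\eta\in W^1_2(\R^2)$ be continuous, $0\le\eta\le1$, $\eta=0$ outside a bounded open set $U$, and $\eta=1$ on a set $E$. Then
\begin{align}
\|\nabla\eta\|_1^2&\ge4\pi|E|,\label{G1}\\
\|\nabla\eta\|_1&\ge\diam E&&\mbox{if $E$ is connected},\label{G2}\\
\|\nabla\eta\|_2^2\,\ln(|U|/|E|)&\ge4\pi&&\mbox{if }|E|>0.\label{G3}
\end{align}
The first follows from the sharp Sobolev inequality $\|\nabla\eta\|_1\ge2\sqrt\pi\|\eta\|_2$. For the second, join two points of $E$ by a segment and integrate along the lines orthogonal to it, each of which meets $E$. The third follows by Schwarz symmetrization from the formula for the capacity of an annulus.

\begin{proof}[Proof of Proposition \ref{Max}]
Write $\ga=\ga_s$ and $M=\max_{\bar G}u=u(x_0)$. We may assume that $2t_0:=M-\max_{\cd G}u>0$. As $\theta\uparrow1$, the number
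$$
\kappa:=\frac{4\pi}{\big(1+\sqrt{a/(1-\theta)}\,\big)^2\ln(1/\theta)}
$$
tends to $4\pi/a>2/\ga$. Fix $\theta\in(0,1)$ with $\kappa>2/\ga$. Put $t_k=\theta^kt_0$ and $h_k=(1-\theta)t_k$. Let $U_k\Subset G$ be the component of $\{u>M-t_k\}$ containing $x_0$, and put
$$
v_k=(u-M+t_k)\chi_{U_k},\qquad\eta_k=\min\{v_k/h_k,1\},\qquad y_k=\frac{|U_k|^{\ga/2}\|f\|_{L_s(G)}}{h_k}.
$$
The functions $v_k$, $\eta_k$ belong to $W^1_s$ and have compact support in $G$. Moreover, $0\le v_k\le t_k$, $\eta_k=1$ on $U_{k+1}$, and $\|f\|_{L_2(U_k)}\le y_kh_k$.

By mollification, $-\int b_1\cdot\nabla\Phi\,dx\le\int\Phi\,d\nu$ for every nonnegative $\Phi\in W^1_s(G)$ with compact support. Suppose that $y_k\le1$. Testing the equation with $v_k$ and taking $\Phi=v_k^2/2$, we get
$$\|\nabla v_k\|_2^2\le t_k^2\,\nu(U_k)+t_k\big(\|b_0\|_{L_2(U_k)}+1\big)\|\nabla v_k\|_2.$$
Hence $\|\nabla v_k\|_2\le t_k\big(\nu(U_k)^{1/2}+\|b_0\|_{L_2(U_k)}+1\big)$. Next test with $\eta_k$. We have $\eta_k\nabla u=\nabla\Phi$, where $\Phi=\int_0^{v_k}\min\{\tau/h_k,1\}\,d\tau\le t_k$. Therefore
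\begin{align*}
h_k\|\nabla\eta_k\|_2^2&\le t_k\,\nu(U_k)+\|b_0\|_{L_2(U_k)}\|\nabla v_k\|_2+h_k\|\nabla\eta_k\|_2\\
&\le t_k\,\om(U_k)+h_k\|\nabla\eta_k\|_2.
\end{align*}
We have shown that
\begin{equation}\label{eta}
y_k\le1\quad\Longrightarrow\quad\|\nabla\eta_k\|_2\le1+\sqrt{\om(U_k)/(1-\theta)}.
\end{equation}

Put $X=1+\sqrt{\om(G)/(1-\theta)}$, and let $N$ be the least integer greater than $X^2|G|/d^2$. It suffices to prove that $h_N\le|G|^{\ga/2}\|f\|_{L_s(G)}$. Assume the contrary. Then $y_k\le1$ for $k\le N$. For some $j<N$ we have $|U_j\setminus U_{j+1}|\le|G|/N$. By \eqref{G2} and \eqref{eta},
$$\diam U_{j+1}\le\|\nabla\eta_j\|_1\le X(|G|/N)^{1/2}<d.$$
Hence $\om(U_k)\le a$ for all $k\ge N$. If $k\ge N$ and $y_k\le1$, then \eqref{G3} and \eqref{eta} give
$$
|U_{k+1}|\le\theta^\kappa|U_k|,\qquad y_{k+1}\le\theta^{\kappa\ga/2-1}y_k\le1.
$$
By induction $|U_k|=O(\theta^{\kappa k})$. But $u$ is $\ga$-H\"older continuous near $x_0$, so $U_k$ contains a disc of radius ${\rm const}\cdot\theta^{k/\ga}$. This contradicts $\kappa>2/\ga$.
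\end{proof}

Now we drop all assumptions on $\div b$. Let $u$ be a $p$-weak solution of $Lu=0$ in $G$. We call a nonempty open set $U\Subset G$ a {\it cap} of $u$ if $u$ equals a constant on $\cd U$ and exceeds this constant in $U$. Put $b_\la:=\min\{|b|,\la\}$.

\begin{lemma}\label{Cap}
Assume \eqref{Coeff} and let $U$ be a cap of $u$. Then
\begin{equation}\label{Cost}
\liminf_{\la\to\infty}\frac1{\ln\la}\int_Ub_\la^2\,dx\ \ge\ 2\pi\ga_p^2.
\end{equation}
Moreover, every nonempty connected subset $Z$ of $\{x\in U:u(x)=\max_Uu\}$ is a single point.
\end{lemma}

\begin{proof}
Put $\ga=\ga_p$ and $w=\max_Uu-u$. Multiplying $u$ by a constant, we may assume $w=1$ on $\cd U$. For $0\le t\le1$ let $E_t=\{x\in U:w(x)<t\}$ and
$$
m(t)=|E_t|,\quad e(t)=\int_{E_t}|\nabla w|^2dx,\quad n(t)=\int_{E_t}b_\la^2\,dx,\quad P(t)=\frac d{dt}\int_{E_t}|\nabla w|\,dx.
$$
Recall that $\nabla w=0$ a.e.\ on the preimage under $w$ of any null set. So the integrals over $E_t$ which contain the factor $|\nabla w|$ are absolutely continuous in $t\in[0,1]$. For $m$ and $n$ we use only monotonicity.

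Insert $\eta=\min\{(t+h-w)_+/h,1\}\chi_U$ in \eqref{Identity}, \eqref{G1}, \eqref{G2} and let $h\downarrow0$. For almost every $t$ we obtain
\begin{equation}\label{Level}
e'(t)\le\int_{E_t}|b||\nabla w|\,dx,\qquad P(t)^2\ge4\pi m(t)>0,\qquad P(t)\ge\diam Z.
\end{equation}
Since $e(1)>0$, it follows that $I_0:=\int_U|b||\nabla w|\,dx>0$. The Cauchy--Schwarz inequality on $E_{t+h}\setminus E_t$ gives $P^2\le e'm'$.

Let $p'=p/(p-1)$, so that $1-2/p'=-\ga$. By \eqref{Weak} and H\"older's inequality, $\int_U(|b|-b_\la)|\nabla w|\,dx\le C_1\la^{-\ga}$. Here and below the constants are positive and independent of $\la$. Put
$$
H(t)=C_1\la^{-\ga}+\int_{E_t}b_\la|\nabla w|\,dx.
$$
Then $H(1)\ge I_0$ and $e'\le H$. Hence, almost everywhere,
$$
H'\le(n'e')^{1/2}\le(n'e')^{1/2}\,\frac{(e'm')^{1/2}}P\le H\,\frac{(n'm')^{1/2}}P.
$$
Dividing by $H$ and integrating, we get
\begin{equation}\label{Gronwall}
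\Big(\ln\frac{H(1)}{H(\tau)}\Big)^2\le\int_Ub_\la^2\,dx\cdot\int_\tau^1\frac{m'}{P^2}\,dt,\qquad0\le\tau<1.
\end{equation}

Suppose $\diam Z>0$ and take $\tau=0$. The last integral is at most $|U|/(\diam Z)^2$. So by \eqref{Weak} the right side of \eqref{Gronwall} is $O(\ln\la)$, while the left side is at least $(\ga\ln\la-C)^2$ for large $\la$. This contradiction proves the second assertion.

For the first, let $\la^{-2}<|U|$ and take $\tau=\sup\{t:m(t)\le\la^{-2}\}$. As $m$ is left continuous, $m(\tau)\le\la^{-2}$. Hence $\tau<1$ and
$$H(\tau)\le C_1\la^{-\ga}+\la\,\|\nabla w\|_{L_p(U)}\,\la^{-2/p'}=C\la^{-\ga}.$$
On $(\tau,1]$ we have $m>\la^{-2}$. So \eqref{Level} and \eqref{Gronwall} give, for large $\la$,
$$
(\ga\ln\la-C)^2\le\frac{\ln(\la^2|U|)}{4\pi}\int_Ub_\la^2\,dx.
$$
This implies \eqref{Cost}.
\end{proof}

\section{Proof of Main Results}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
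By \eqref{Weak},
$$\limsup_{\la\to\infty}\frac1{\ln\la}\int_\Om b_\la^2\,dx\le2\|b\|^2_{L_{2,w}(\Om)}.$$
By \eqref{Cost}, the number of pairwise disjoint caps, possibly of different solutions, is therefore at most the right side of \eqref{Count}. If $h$ has a strict local maximum at $z$, then for small $t>0$ the component of $\{h>h(z)-t\}$ containing $z$ is a cap, and it shrinks to $z$ as $t\downarrow0$. This proves \eqref{Count}.

Let $u$ be a $p$-weak solution to \eqref{Problem} with $f=0$. Its extension by zero is continuous. Suppose $M=\max u>0$. For $u(z)=M$ and $0<t<M$, the component $U(z,t)$ of $\{u>M-t\}$ containing $z$ is a cap. The set $\bigcap_t\overline{U(z,t)}$ is a nested intersection of continua, so it is connected. It lies in $\{u=M\}\cap U(z,M/2)$, so it equals $\{z\}$ by Lemma \ref{Cap}. Thus the caps $U(z,t)$ shrink to $z$, and the same count shows that $\{u=M\}$ is finite. Each point of this set is then a strict local maximum, and so belongs to $\Sigma_p$. The same argument applies to $-u$.
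\end{proof}

For Theorem \ref{T2} we first construct one particular solution.

\begin{lemma}\label{Operator}
Under the assumptions of Theorem \ref{T2} there is a linear operator $\mathcal G:L_q(\Om)\to\Wo p(\Om)$, with norm bounded in terms of $p$, $q$, $\Om$, $K$, $\mu$, $b_0$, such that:
\begin{itemize}
\item[\rm1)] $\mathcal Gf$ is a $p$-weak solution to \eqref{Problem} and vanishes on $S_q$;
\item[\rm2)] if $\div f=0$ near a point $z\in\Om\setminus S_q$, then $\mathcal Gf$ has no strict local extremum at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{HI} the linear maps $f\mapsto u^\ep$ are uniformly bounded from $L_q(\Om)$ to $\Wo p(\Om)$. Since $L_q(\Om)$ is separable, there is a sequence $\ep\to0$ along which $u^\ep$ converges weakly for every $f$. Call the limit $\mathcal Gf$. The convergence is also uniform, so $\mathcal Gf=0$ on $S_q$.

We have $A^\ep\to A$ and $b^\ep\to b$ in $L_{p'}(\Om)$. Hence $\mathcal Gf$ satisfies \eqref{Identity} for $\eta\in C_0^\infty(\Om\setminus S_q)$. These functions are dense in $\Wo2(\Om)$, because a finite set has zero capacity in the plane. This proves 1). In the situation of 2), the functions $\pm u^\ep$ obey the weak maximum principle \cite[Theorem 8.1]{GT} in all small discs centered at $z$. So do their uniform limits.
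\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $z\in\Om\setminus S_p$. Proposition \ref{Max} with $s=p$, $\nu=\mu^+$ and $f=0$ applies in all small discs centered at $z$. So $z$ is not a $p$-peak, and $\Sigma_p\subset S_p$.

Let $\mathcal N$ be the space of $p$-weak solutions to \eqref{Problem} with $f=0$, and put $\Sigma=\Sigma_p\cup S_q$. For $z\in S_q$ let $h_z=1$. For $z\in\Sigma_p\setminus S_q$ let $h_z$ be a local $p$-weak solution of $Lh_z=0$ with a strict maximum at $z$. Choose cut-off functions $\zeta_z$, $z\in\Sigma$, with small disjoint supports and with $\zeta_z=1$ near $z$. Then
$$
L(\zeta_zh_z)=-\div(h_zA\nabla\zeta_z)-A\nabla h_z\cdot\nabla\zeta_z+h_z\,b\cdot\nabla\zeta_z.
$$
Here $h_zA\nabla\zeta_z\in L_q(\Om)$, and the other two terms belong to $L_{2q/(q+2)}(\Om)\subset W^{-1}_q(\Om)$. So $L(\zeta_zh_z)=-\div f_z$ with some $f_z\in L_q(\Om)$, and $\div f_z=0$ near $\Sigma$. Put
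$$w_z=\zeta_zh_z-\mathcal Gf_z\in\mathcal N.$$

These functions are linearly independent. Indeed, let $\sum_{y\in\Sigma}\la_yw_y=0$. Evaluating at $z\in S_q$ gives $\la_z=0$. Near a point $z\in\Sigma_p\setminus S_q$ we have $\la_zh_z=\mathcal G(\sum\la_yf_y)$, so $\la_z=0$ by part 2) of Lemma \ref{Operator}. Thus $\dim\mathcal N\ge\#\Sigma$.

On the other hand, the restriction map $\mathcal N\to\R^{\Sigma_p}$ is injective by Theorem \ref{T1}. Hence $S_q\subset\Sigma_p$, and this map is bijective. The required solution is $u=\mathcal Gf+w$, where $w\in\mathcal N$ equals $u_0-\mathcal Gf$ on $\Sigma_p$. It is unique, and it satisfies \eqref{Main} because $\mathcal N$ is finite dimensional. If $\Sigma_p=S_q$ and $u_0=0$, then $u=\mathcal Gf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
1) Take $N$ disjoint discs in $\Om$ with centers $z_i$. Let $b=\be(x-z_i)/|x-z_i|^2$ in the $i$-th disc and $b=0$ elsewhere. Then $\|b\|^2_{L_{2,w}(\Om)}=N\pi\be^2$, and $-|x-z_i|^\be$ is a $p$-weak solution of $Lh=0$ near $z_i$.

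\medskip
2) We choose $r_j$ and then $\ep_j$ inductively, with $r_0=1/4$, $r_j<r_{j-1}/3$ and $0<\ep_j<r_j/2$. For $j\ge1$ put $z_j^\pm=(1\pm2r_j,0)$ and
$$
V_j(x)=2\ln\frac{\max\{|x-z_j^-|,\ep_j\}}{|x-z_j^+|},\qquad g_j=\nabla V_1+\dots+\nabla V_j,\qquad g_0=0.
$$
The discs $B^j=B_{r_j}(z_j^-)$ are disjoint, and $B^j\subset B_{1-r_j}$. Each $V_j$ is Lipschitz and subharmonic in $\Om$, and $\|\nabla V_j\|_{L_{2,w}(\Om)}\le c$. As $r_j\to0$ we have $\nabla V_j\to0$ in $L_1(\Om)$ and $V_j\to0$ in $C^1$ on compact subsets of $\Om$, uniformly in $\ep_j$.

Let $\dl=2^{-j}$ and $M=\|g_{j-1}\|_{L_\infty(\Om)}$. If $\la\ge M/\dl$, the set $\{|g_j|>\la\}$ is contained in $\{|\nabla V_j|>(1-\dl)\la\}$. If $\la<M/\dl$, we use that it is contained in $\{|g_{j-1}|>(1-\dl)\la\}\cup\{|\nabla V_j|>\dl\la\}$. Hence
$$
\|g_j\|^2_{L_{2,w}(\Om)}\le\frac{\max\{\|g_{j-1}\|^2_{L_{2,w}(\Om)},\,c^2\}}{(1-\dl)^2}+\frac M{\dl^2}\|\nabla V_j\|_{L_1(\Om)}.
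$$
Choose $r_j$ so small that, for all $\ep_j$, both the last term and $\|V_j\|_{C^1(\bar B_{1-r_{j-1}})}$ are at most $2^{-j}$. Then $V=\sum V_j$ is locally Lipschitz and subharmonic. The $g_j$ are bounded in $L_{2,w}(\Om)$, so $b:=\nabla V\in L_{2,w}(\Om)$. In $B^j$ we have
$$\big|V-2\ln\max\{|x-z_j^-|,\ep_j\}\big|\le M_j,$$
where $M_j$ does not depend on $\ep_j$ or on the later choices.

Take $\zeta_j\in C_0^\infty(B^j)$ equal to $1$ on $B_{r_j/2}(z_j^-)$, and put $\eta_j=\zeta_je^{-V}$. Then
$$
|\nabla\eta_j+b\eta_j|=e^{-V}|\nabla\zeta_j|\le C_j,\qquad\|\nabla\eta_j\|_1\ge\|\eta_j\|_2\ge e^{-M_j}/\ep_j,
$$
where $C_j$ also does not depend on $\ep_j$ or on the later choices. Choose $\ep_j$ so that $e^{-M_j}/\ep_j\ge jC_j$. Let $f=\nabla\eta_j/|\nabla\eta_j|$ on $\{\nabla\eta_j\ne0\}$, $j\ge1$, and $f=0$ elsewhere. If $u$ were a $p$-weak solution, \eqref{Identity} with $\eta=\eta_j$ would give $j\le\|\nabla u\|_1$ for every $j$.

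\medskip
3) Let $\kappa:[0,\infty)\to[0,\sqrt2\,k]$ be a smooth function which vanishes on $[0,2]$ and whose first three derivatives are bounded by a small $\dl\le\frac12$. Introduce coordinates $(\si,\ph)$, $\si>0$, in $\Om\setminus\{0\}$ by
$$
x=e^{-t}(\cos\ph,\sin\ph),\qquad t=\si+\kappa(\si)\cos\ph.
$$
Subscripts denote derivatives in the coordinates $(\si,\ph)$. Define
$$
\begin{gathered}
Q=\frac{1+\kappa^2\sin^2\ph}{1+\kappa'\cos\ph},\qquad P=\int_0^\ph\big(Q-\av Q\big)\,d\ph,\qquad\rho(\si)=\exp\int_0^\si\frac{\be}{\av Q}\,d\si,\\
\Psi=-\kappa\sin\ph-\frac{(\rho'P)_\si}{\rho'},\qquad b=\be\frac x{|x|^2}+J\nabla\Psi.
\end{gathered}
$$
Where $\kappa$ is constant we have $\av Q=1+\kappa^2/2$, $Q\le2\av Q$ and
$$b=\Big(\kappa\cos\ph+\frac{\be Q}{\av Q}\Big)\frac x{|x|^2}.$$
In general $|x||b|$ is a continuous function of $\ph,\kappa,\kappa',\kappa'',\kappa'''$. So we can fix $\dl$ such that $|x||b|\le H(\ph):=\sqrt2\,k|\cos\ph|+3\be$. Then
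$$\|b\|_{L_{2,w}(\Om)}\le(\pi\av{H^2})^{1/2}\le\sqrt\pi\,(k+3\be).$$
The function $\Psi$ is bounded and belongs to $W^1_1(\Om)$, so $\div b=2\pi\be\dl_0$.

Let $u\in W^1_p(\Om)$ and $\eta=\zeta(\si)\rho(\si)$, where $\zeta\in C_0^\infty(0,\infty)$. The change of variables gives
\begin{align*}
\nabla u\cdot\nabla\eta\,dx&=\eta'\,(Qu_\si+\kappa\sin\ph\;u_\ph)\,d\si\,d\ph,\\
b\cdot\nabla u\,dx&=(-\be u_\si+\Psi_\ph u_\si-\Psi_\si u_\ph)\,d\si\,d\ph.
\end{align*}
We have $\iint(\Phi_\ph u_\si-\Phi_\si u_\ph)\,d\si\,d\ph=0$ for every smooth compactly supported $\Phi$. We use this first with $\Phi=\eta\Psi$ and then with $\Phi=\zeta\rho'P$, noting that
$$\rho'Q-\be\rho=(\rho'P)_\ph,\qquad\rho'(\kappa\sin\ph+\Psi)=-(\rho'P)_\si.$$
The left side of \eqref{Identity} becomes
\begin{multline}\label{Adjoint}
\iint\big[(\eta'Q-\be\eta)u_\si+\eta'(\kappa\sin\ph+\Psi)u_\ph\big]\,d\si\,d\ph\\
=\iint\zeta'\rho\,\Big[Qu_\si+\Big(\kappa\sin\ph+\Psi+\frac{\be P}{\av Q}\Big)u_\ph\Big]\,d\si\,d\ph.
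\end{multline}
The coefficients in the last square bracket are bounded. Since $|t-\si|\le\sqrt2\,k$, H\"older's inequality gives
\begin{equation}\label{Ring}
\iint_{T<\si<T+1}(|u_\si|+|u_\ph|)\,d\si\,d\ph\le Ce^{-\ga_pT}\|\nabla u\|_p,\qquad T\ge1.
\end{equation}

Fix $\ga\in(\ga_q,\be)$. Let $\kappa$ be equal to $0$ and to $\sqrt2\,k$ on alternating intervals, with slow transitions between them. On these intervals $\rho'/\rho$ equals $\be$ and $\be/(1+k^2)$ respectively. Taking each interval long enough, we find disjoint unit intervals $I_1,I_1',I_2,I_2',\dots$ in $(2,\infty)$, placed in this order, such that
$$
\kappa=0,\ \ \ln\rho\ge\ga\si\ \mbox{ on }I_j,\qquad\ln\rho\le\Big(\frac\be{1+k^2}+\frac1j\Big)\si\ \mbox{ on }I_j'.
$$
Put $f=-|x|^{\ga-2}x$ where $\si\in\bigcup I_j$, and $f=0$ elsewhere. Then $f\in L_q(\Om)$. Let $\zeta$ rise from $0$ to $1$ on $[1,2]$, fall back to $0$ on $I_j'$ and be locally constant elsewhere, with $|\zeta'|\le2$. The right side of \eqref{Identity} equals
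$$2\pi\be\sum_{i\le j}\int_{I_i}e^{-\ga\si}\rho\,d\si\ \ge\ 2\pi\be j.$$
If $\ga_p>\be/(1+k^2)$, the left side stays bounded as $j\to\infty$, by \eqref{Adjoint} and \eqref{Ring}. So there is no $p$-weak solution.

\medskip
4) Let $\la\in(0,1/k)$ be the positive root of $\la^2+k\la=1$. In polar coordinates put $u=(r^\la-r^3)\cos\ph$. Then $Lu=(8+3k)x_1=-\div f$ with a smooth $f$, and $u\in\Wo p(\Om)$ if and only if $\ga_p<\la$. For exponents close to $2$ the solution is unique by Theorem \ref{T2}, since $\mu=-2\pi k\dl_0$ has no positive atoms. So there is no $p$-weak solution with $\ga_p\ge\la$.
\end{proof}

\section{Appendix}

We need Gehring's lemma \cite{Ge} with linear dependence on the constant. The argument by maximal functions is standard, see \cite{Iw}. We include it to keep track of this dependence.

\begin{proposition}\label{Gehring}
There is an absolute constant $c_1>0$ with the following property. Let $\Theta\ge1$, let $g,h\ge0$ be measurable, $g\in L_2(\R^2)$, and
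$$\mathcal M(g^2)\le\Theta\,\mathcal M(g^{3/2})^{4/3}+h^2\quad\mbox{a.e. in }\R^2.$$
If $0<p-2\le c_1/\Theta$, then for every $t_0>0$
$$
\int g^p\,dx\le2t_0^{p-2}\int g^2\,dx+\int_{\{h>t_0\}}h^p\,dx.
$$
\end{proposition}

\begin{proof}
For $0\le F\in L_1(\R^2)+L_\infty(\R^2)$ the weak type inequality gives $t\,|\{\mathcal MF>2t\}|\le c\int_{\{F>t\}}F\,dx$. For $0\le F\in L_1(\R^2)$ the Calder\'on--Zygmund decomposition gives the reverse inequality $\int_{\{F>t\}}F\,dx\le4t\,|\{\mathcal MF>t/(2\pi)\}|$. See \cite[Chapter I]{St}.

If $\mathcal M(g^2)>4\Theta t^2$, then $\mathcal M(g^{3/2})>2t^{3/2}$ or $h>t$. So with $\la^2=8\pi\Theta t^2$ the two inequalities give
$$
\int_{\{g>\la\}}g^2dx\le c\,\Theta\Big(t^{1/2}\int_{\{g>t\}}g^{3/2}dx+t^2\,|\{h>t\}|\Big).
$$
On $\{t<g\le\la\}$ we have $g^2\le c\,\Theta t^{1/2}g^{3/2}$. Hence the same bound holds for $\int_{\{g>t\}}g^2dx$, with an absolute constant $c_2$.

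For $T>t_0$ put $g_T=\min\{g,T\}$ and
$$
I_T=\int g^2g_T^{p-2}dx=(p-2)\int_0^Tt^{p-3}\int_{\{g>t\}}g^2\,dx\,dt<\infty.
$$
Use the above bound for $t>t_0$, and note that $g^{3/2}g_T^{p-3/2}\le g^2g_T^{p-2}$. We obtain
$$
I_T\le t_0^{p-2}\int g^2dx+c_2\Theta(p-2)\Big(2I_T+\int_{\{h>t_0\}}h^pdx\Big).
$$
Take $c_1=1/(4c_2)$ and let $T\to\infty$.
\end{proof}

\begin{proposition}\label{Hill}
If $V$ is continuous, $v\in W^1_{2,loc}(\R)$, and both are $2\pi$-periodic, then
$$\av{v'^2+Vv^2}\ge\big(\av V-\av{V^2}\big)\av{v^2}.$$
\end{proposition}

\begin{proof}
Let $\la$ be the lowest periodic eigenvalue of $-d^2/d\ph^2+V$, and let $e^y$ be a positive eigenfunction. Then $V=\la+y''+y'^2$. Hence $\av V=\la+\av{y'^2}$ and $\av{Vy''}=\av{y''^2}$. The Wirtinger and Cauchy--Schwarz inequalities give $\av{y'^2}\le\av{y''^2}\le\av{V^2}$. So $\la\ge\av V-\av{V^2}$.
\end{proof}

\end{document}
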